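\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\flex}{\mathrm{flex}}
\newcommand{\Vb}{\overline{V}}

\title{Computability and the vanishing of symplectic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McLean showed that for $n\geq 8$ no algorithm decides whether two explicit Stein
structures on $\R^{2n}$ are symplectomorphic, or whether two explicit contact structures on
$S^{2n-1}$ are contactomorphic. We give a short proof of these theorems and of their
generalizations, which we extend to all Weinstein domains of these dimensions with trivial
first Chern class. Instead of the growth rate of symplectic homology, we ask only whether
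rational symplectic homology is zero. For a cotangent bundle this records whether the second
Stiefel--Whitney class is nonzero on a sphere, and that question encodes the word problem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Weinstein domain $W$ of dimension $2n$ is a compact exact symplectic manifold built from
the ball by attaching handles of index at most $n$ along isotropic spheres. A handle is
{\it subcritical} if its index is less than $n$. The boundary of $W$ is a contact manifold,
and gluing a cone to it gives the {\it completion} $\widehat W$. Up to deformation, Weinstein
domains are the same as Stein domains \cite{CE}, so $\widehat W$ is a finite type Stein
manifold and $\partial W$ is Stein fillable.

A list of handles is a finite amount of data, so one can ask for an algorithm that compares
two such lists. Following \cite{M2}, we call a domain {\it explicit} if it is presented by a
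sequence of operations of two kinds: multiplying by a smooth affine variety with given
equations, and attaching a handle along a given sphere. As in that paper, a sphere may be
given by smooth and bundle data, which the h-principle makes isotropic.

Write $G_P$ for the group defined by a finite presentation $P$, and use the subscript $0$ for
the empty presentation. No algorithm decides whether $G_P$ is trivial. Seidel
\cite[Corollary 6.8]{S1} deduced that the isomorphism problems for simply connected
Liouville domains and contact manifolds are unsolvable. McLean \cite{M2} then proved the
following two theorems, in which the smooth topology is trivial.

\begin{theorem} \label{thm:symplectic}
Let $n\geq 8$. From each $P$ one can explicitly construct a finite type Stein manifold $S_P$
diffeomorphic to $\R^{2n}$, such that $S_P$ is symplectomorphic to $S_0$ exactly when $G_P$
is trivial. Hence no algorithm decides whether it is. No $S_P$ is symplectomorphic to $\C^n$.
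\end{theorem}

\begin{theorem} \label{theorem:contact}
Let $n\geq 8$. From each $P$ one can explicitly construct a Stein fillable contact structure
$\xi_P$ on $S^{2n-1}$, such that $\xi_P$ is contactomorphic to $\xi_0$ exactly when $G_P$ is
trivial. Hence no algorithm decides whether it is. Every $\xi_P$ is homotopic to the standard
structure as a hyperplane field, and none is contactomorphic to it.
\end{theorem}

Both are the case $Q=B^{2n}$ of the theorem that we prove.

\begin{theorem} \label{thm:general}
Let $Q$ be a connected Weinstein domain of dimension $2n\geq 16$ with $c_1(Q)=0$. From each
$P$ one can explicitly construct a Weinstein structure $W_P$ on the manifold $Q$ such that:
\begin{enumerate}
\item The almost complex structure of $W_P$ is homotopic to that of $Q$. In particular the
two contact structures on the boundary are homotopic as hyperplane fields.
\item $\widehat W_P$ is symplectomorphic to $\widehat W_0$ if and only if $G_P$ is trivial.
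\item $\partial W_P$ is contactomorphic to $\partial W_0$ if and only if $G_P$ is trivial.
\item $\widehat W_P$ is not symplectomorphic to $\C^n$, and $\partial W_P$ is not
contactomorphic to the standard sphere.
\end{enumerate}
\end{theorem}

When $Q$ comes from a smooth affine variety by attaching subcritical handles, this gives
\cite[Theorems 1.3 and 1.4]{M2}. The proof there is the only earlier one that we know. It
distinguishes the examples by the growth rate of symplectic homology, and most of its length
goes into controlling that rate by means of Lefschetz fibrations. We use no result of
\cite{M2}, and we need no growth rates, Lefschetz fibrations or homology spheres.

The argument runs as follows. Kragh found that the symplectic homology of $T^*M$ is the
homology of the free loop space with a sign twist given by $w_2(M)$. As a result it vanishes
over $\Q$ exactly when $w_2(M)$ is nonzero on $\pi_2(M)$, while it never vanishes over $\F_2$.
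We build a manifold $M_P$ in which $w_2$ is carried by a single $2$-cell, and this cell closes
up to a sphere when $G_P$ is trivial. We multiply $T^*M_P$ by an affine variety with the
homology of a circle and nonzero symplectic homology. Subcritical handles then turn the
product into a ball without changing its symplectic homology. Rational coefficients detect
whether $G_P$ is trivial, and mod $2$ coefficients show that the ball is exotic.

For the contact statement we must show that all Weinstein fillings of $\partial W_0$ have
vanishing rational symplectic homology. We do not study the Reeb flow of $\partial W_0$.
Instead we attach further handles until the boundary is asymptotically dynamically convex,
and then apply general theorems of Lazarev \cite{L1} and Zhou \cite{Z1,Z2} about such
boundaries. These are our deepest inputs. They are used only for part (3), so Theorem
\ref{thm:symplectic} does not depend on them.

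Several ideas come from earlier work. Hiding a group in a cotangent bundle with subcritical
handles attached is due to Seidel \cite{S1}. Multiplying by a factor with no top homology, so
that the zero section can be killed subcritically, is due to McLean \cite{M2}. The vanishing
caused by $w_2$ was pointed out by Seidel \cite{S2}; see also \cite{AFO}. Abouzaid and Seidel
\cite{AS} distinguished exotic structures by varying the coefficient field. Complements of
Brieskorn hypersurfaces appear in \cite{M1} and, with a covering argument, in \cite{Zhao}.
Sums with flexible domains are used in \cite[Theorem 17.2]{CE} and in
\cite[Theorem 1.14]{L1}, which distinguishes contact boundaries by loop space homology. Our
last step is the cobordism obstruction of \cite[Corollary J]{Z2}. What we add is the encoding
of the word problem by $w_2$, and the cobordism that brings contractible examples within reach
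of that obstruction.

Section \ref{sec:main} states the tools and lemmas, constructs $W_P$ and proves Theorem
\ref{thm:general}. The remaining sections prove the lemmas.

\section{The main argument} \label{sec:main}

\subsection{Weinstein domains and handle attaching}

All domains are connected and have $c_1=0$. Two domains are {\it deformation equivalent} if,
after a diffeomorphism, they are joined by a path of Liouville structures. Their completions
are then symplectomorphic and their boundaries contactomorphic, and handles attached to one
can be carried to the other. We treat such domains as the same. A product of domains, with
its corners rounded, has a handle of index $i+j$ for each pair of handles of indices $i$ and
$j$ in the factors. We write $\natural$ for the boundary connected sum.

A {\it framing} of $W$ is a stable trivialization of the complex vector bundle $TW$. Handles
are {\it framed} if the framing is extended over them. We use three standard facts in
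dimension $2n\geq 6$.
\begin{enumerate}
\item[(H1)] If $W$ is framed and $1\leq j\leq n-2$, then a framed $(j+1)$-handle can be
attached along an isotropic sphere in any given class of $\pi_j(W)$. This is the subcritical
h-principle \cite[Chapters 7 and 13]{CE}. The sphere and its bundle data exist because
$(W,\partial W)$ is $(n-1)$-connected and $\pi_j(U(n)/U(n-1))=0$.
\item[(H2)] If $W'$ is obtained from $W$ by attaching subcritical handles, and the cobordism
between their boundaries is diffeomorphic to a product, then $W'$ is deformation equivalent
to $W$ \cite[Corollary 14.2]{CE}.
\item[(H3)] Every Weinstein domain $Q$ carries a flexible Weinstein structure $Q_\flex$ with
a homotopic almost complex structure \cite[Theorem 13.1]{CE}. Its critical handles are
attached along loose Legendrians. For the ball we take the standard structure.
\end{enumerate}

The next lemma is proved in Section \ref{sec:handles}.

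\begin{lemma} \label{lem:ball}
Let $Z$ be a framed Weinstein domain of dimension $2n\geq 10$ with $H^j(Z;\Z)=0$ for $j>n-3$.
Then one can attach framed handles of index at most $n-2$ to $Z$ so that the result is
diffeomorphic to a ball. Any two such results are deformation equivalent.
\end{lemma}

We call the result the {\it ball over} $Z$.

\subsection{Symplectic homology and its properties}

Let $\K$ be $\Q$ or $\F_2$. We write $SH(W;\K)$ for symplectic homology with the standard
orientations, that is, with no background class. It is a unital ring, so it vanishes exactly
when its unit does. It has the following properties.
\begin{enumerate}
\item[(S1)] If a domain $Z$ has an exact symplectic embedding in $\widehat W$ and
$SH(W;\K)=0$, then $SH(Z;\K)=0$ \cite{Vi,Ri}. A symplectomorphism between completions can be
deformed to an exact one \cite[Lemma 11.2]{CE}, so vanishing depends only on the
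symplectomorphism type of $\widehat W$.
\item[(S2)] Attaching subcritical handles does not change $SH$, and
$SH(W\natural W')\cong SH(W)\oplus SH(W')$ \cite{Ci}, \cite[Section 9]{CO}.
\item[(S3)] $SH(W\times W';\K)\cong SH(W;\K)\otimes SH(W';\K)$ \cite{Oa}.
\item[(S4)] $SH(W;\K)=0$ if $W$ is flexible \cite{BEE,MS}, or if $\partial W$ is the standard
contact sphere \cite[Corollary 6.5]{S1}.
\item[(S5)] Let $M$ be a closed oriented manifold with disk cotangent bundle $D^*M$ and free
loop space $LM$. Then $SH(D^*M;\K)\cong H_*(LM;\eta)$ \cite{Kr,Ab}. Here $\eta$ is the rank
one local system whose holonomy along a loop in $LM$ is $(-1)^{\langle w_2(M),T\rangle}$,
where $T$ is the torus that the loop sweeps out in $M$.
\end{enumerate}

\subsection{Construction of the Weinstein domains}

We need two building blocks. The first is constructed in Section \ref{sec:cotangent}.

\begin{lemma} \label{lem:M}
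Let $m\geq 4$. There is an algorithm producing from $P$ a closed connected oriented
$m$-manifold $M_P$ and a framing of $D^*M_P$ such that:
\begin{enumerate}
\item $SH(D^*M_P;\Q)=0$ if and only if $G_P$ is trivial, while $SH(D^*M_P;\F_2)\neq 0$ for
all $P$.
\item If $G_P$ is trivial then $D^*M_P$ and $D^*M_0$ are deformation equivalent as framed
domains.
\item The framing trivializes the canonical bundle in the same way as a volume form on $M_P$.
\end{enumerate}
\end{lemma}

The second is the smooth affine variety
\[ V=\{z_0f=1\}\subset\C^5, \qquad f=z_1^2+z_2^2+z_3^2+z_4^3. \]
Let $\Vb$ be its intersection with a large ball. Like any smooth hypersurface in affine space,
it is framed by the differential of its equation. Section \ref{sec:variety} proves:

\begin{lemma} \label{lem:V}
$\Vb$ has the integral homology of a circle, and $SH(\Vb;\K)\neq 0$ for $\K=\Q$ and
$\K=\F_2$.
\end{lemma}

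{\bf Construction:} Take $m=n-4$ and put $Z_P=D^*M_P\times\Vb$. This is a framed domain of
dimension $2n$ with the homology of $M_P\times S^1$, so $H^j(Z_P;\Z)=0$ for $j>n-3$. Let $X_P$
be the ball over $Z_P$, and define
\[ W_P=Q_\flex\,\natural\, X_P. \]
This construction is explicit. A handle decomposition of $M_P$ gives one of $D^*M_P$, the
proof of Lemma \ref{lem:ball} finds the handles of $X_P$ algorithmically, and the handles of
$Q_\flex$ do not depend on $P$.

\subsection{Proof of the computability results}

One more lemma is needed for part (3). Its proof is in Section \ref{sec:fillings}.

\begin{lemma} \label{lem:fillings}
Every Weinstein filling $W$ of the cooriented contact manifold $\partial W_0$ has
$SH(W;\Q)=0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Since $X_P$ is a ball, the inclusion $Q_\flex\subset W_P$ is isotopic to a diffeomorphism.
Together with (H3) this proves (1).

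Suppose that $G_P$ is trivial. By Lemma \ref{lem:M}(2), $Z_P$ and $Z_0$ are deformation
equivalent as framed domains. By Lemma \ref{lem:ball}, $X_P$ is deformation equivalent to
$X_0$, and so $W_P$ is deformation equivalent to $W_0$. This proves the ``if'' statements in
(2) and (3).

For every $P$, properties (S2), (S3) and (S4) give
\[ SH(W_P;\K)\cong SH(Z_P;\K)\cong SH(D^*M_P;\K)\otimes SH(\Vb;\K). \]
By Lemmas \ref{lem:M} and \ref{lem:V}, this is never zero over $\F_2$. With (S1) and (S4),
that proves (4). Over $\Q$ it is zero exactly when $G_P$ is trivial. With (S1), that completes
the proof of (2).

Finally, suppose that $\partial W_P$ is contactomorphic to $\partial W_0$. If the
contactomorphism preserves coorientations, then Lemma \ref{lem:fillings} gives
$SH(W_P;\Q)=0$, so $G_P$ is trivial. If it reverses them, apply the lemma to $W_P$ with its
Liouville form negated. This domain still contains a copy of $Z_P$, because the fibrewise
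antipodal map of $D^*M_P$ and complex conjugation on $\Vb$ negate the Liouville forms. So
$SH(Z_P;\Q)=0$ by (S1), and again $G_P$ is trivial.
\end{proof}

\section{Cotangent bundles} \label{sec:cotangent}

We begin with a known consequence of (S5); compare \cite{S2,AFO}.

\begin{lemma} \label{lem:w2}
Let $M$ be closed, connected and oriented. Then $SH(D^*M;\F_2)\neq0$. Moreover
$SH(D^*M;\Q)\neq 0$ if and only if $w_2(M)$ vanishes on $\pi_2(M)$.
\end{lemma}

\begin{proof}
Over $\F_2$ the local system $\eta$ is trivial, so $H_0(LM;\eta)\neq 0$. Now work over $\Q$.
The fundamental group of the space of contractible loops is generated by $\pi_2(M)$ and by
loops of constant loops. So if $w_2$ vanishes on $\pi_2(M)$, then $\eta$ is trivial on this
component, and again $H_0(LM;\eta)\neq 0$.

Otherwise choose a sphere on which $w_2$ is nonzero. View it as a loop $\sigma_\theta$ in the
based loop space $\Omega M$, starting at the constant loop. The concatenations
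$\gamma\mapsto\sigma_\theta*\gamma$ form a homotopy from a homotopy equivalence of $\Omega M$
to itself, and $\eta$ has holonomy $-1$ along the track of every $\gamma$. The isomorphism
induced on twisted homology therefore equals its own negative, so $H_*(\Omega M;\eta)=0$. The
Serre spectral sequence of $\Omega M\to LM\to M$ gives $H_*(LM;\eta)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:M}]
The presentations of the trivial group are recursively enumerable, so some Turing machine
halts exactly on them. The Novikov--Boone construction \cite[Chapter 12]{Ro}, applied to this
machine, gives one finitely presented group $G$ and computable words $w_P$ such that $w_P=1$
in $G$ if and only if $G_P$ is trivial. Let $\Gamma$ be the free product of $G$ with the free
group on $s$ and $t$. Writing $[a,b]=aba^{-1}b^{-1}$, put
\[ r_P=[s,[t,w_P]]\in\Gamma. \]

Fix a spin handlebody $B$ of dimension $m+1$ with one $0$-handle, a $1$-handle for each
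generator of $\Gamma$, and a $2$-handle for each relator of $G$. Since $m\geq 4$, we have
$\pi_1(\partial B)=\Gamma$, and homotopic embedded circles in $\partial B$ are isotopic. Each
such circle has two normal framings, and the spin structure extends over a $2$-handle for
exactly one of them. Attach a $2$-handle along $r_P$ using the {\it other} one. Call the
result $B_P$, and set $M_P=\partial B_P$.

The bundle $TB_P\otimes\C$ has structure group $SU(m+1)$, which is $2$-connected, and $B_P$ is
homotopy equivalent to a $2$-complex. So this bundle has a special unitary trivialization,
unique up to homotopy. Its restriction to $M_P$ is a framing of $D^*M_P$ that satisfies (3)
and depends only on the oriented manifold $B_P$.

The class $w_2(B_P)$ is represented by the cellular cochain equal to $1$ on the last $2$-cell
and $0$ on the others. It restricts to $w_2(M_P)$. Also $\pi_2(M_P)\to\pi_2(B_P)$ is onto,
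because $B_P$ is built from $M_P$ by cells of dimension at least $m-1\geq3$. By Lemma
\ref{lem:w2}, part (1) follows once we show that $w_2(B_P)$ is nonzero on $\pi_2(B_P)$ exactly
when $w_P=1$.

Suppose that $w_P=1$, so that $r_P=1$ in $\Gamma$. The last $2$-cell and a null-homotopy of
$r_P$ in $B$ form a sphere on which $w_2$ is nonzero. In addition, the attaching circles for
$B_P$ and $B_0$ are isotopic, and the isotopy matches the chosen normal framings since it
preserves the spin structure. Hence $B_P\cong B_0$ as oriented manifolds, which proves (2).

Suppose that $w_P\neq 1$. Then $u=[t,w_P]$ has infinite order in $G*\langle t\rangle$, by the
normal form theorem for free products. Let $c$ generate $\Z/2$. Form the HNN extension $H$ of
$(G*\langle t\rangle)\times\Z/2$ whose stable letter $s$ acts on the subgroup
$\langle u\rangle\times\Z/2$ by
\[ sus^{-1}=uc, \qquad scs^{-1}=c. \]
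The base group embeds in $H$, so $c$ is central of order two. The evident homomorphism
$\Gamma\to H$ sends $r_P$ to $c$. A sphere in $B_P$ gives a product of conjugates of relators
and their inverses that is trivial in the free group on the generators. The value of $w_2$ on
the sphere is the parity of the number $k$ of factors coming from $r_P$. Mapping the product
to $H$ gives $c^k=1$. So $k$ is even, and $w_2$ vanishes on $\pi_2(B_P)$.
\end{proof}

\section{Attaching subcritical handles} \label{sec:handles}

Two sets of handles attached to the same domain can be attached together. This is Lazarev's
stacking construction \cite{L2}.

\begin{lemma} \label{lem:stack}
Let $X$ and $X'$ be obtained from $Z$ by attaching handles. Then there is a domain
$X\cup_ZX'$ that is obtained from $X$ by attaching handles with the indices used for $X'$, and
also from $X'$ by attaching handles with the indices used for $X$. Framings of $X$ and $X'$
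that agree on $Z$ extend to it.
\end{lemma}

\begin{proof}
Isotropic spheres in a contact $(2n-1)$-manifold have dimension at most $n-1$, so a small
contact isotopy of one makes it disjoint from another. The two handles can then be attached
in either order. Repeating this moves each handle of $X'$ past each handle of $X$. The result
has the homotopy type of the pushout, so the framings glue.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ball}]
We first prove the following statement.
\begin{itemize}
\item[($*$)] If $Y$ is a framed domain of dimension $2n$ and $H^j(Y;\Z)=0$ for $j>d$, where
$2\leq d\leq n-2$, then framed handles of index at most $d+1$ turn $Y$ into a ball.
\end{itemize}
Use (H1) to kill $\pi_1,\pi_2,\dots,\pi_{d-1}$ in turn. Each group is finitely generated when
we reach it, by the Hurewicz theorem. The handles have index at most $d$, so the cohomology
above degree $d$ stays zero. The only reduced homology left is therefore a free group
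$H_d=\pi_d$, and we kill a basis of it. The result is contractible with simply connected
boundary, so it is a ball by the h-cobordism theorem. Each step is algorithmic: generators of
$\pi_1$ and of $H_j$ are computed from the handles, and spheres representing them are found by
listing simplicial maps.

Taking $d=n-3$ gives existence. For uniqueness, let $X$ and $X'$ be two balls over $Z$. The
framed domain $Y=X\cup_ZX'$ is obtained from the ball $X$ by handles of index at most $n-2$.
So ($*$) applies with $d=n-2$, and subcritical handles turn $Y$ into a ball $X''$. Now $X''$
is obtained from each of $X$ and $X'$ by attaching subcritical handles, and the complement of
a ball inside a ball is a product. By (H2), both $X$ and $X'$ are deformation equivalent to
$X''$.
\end{proof}

\section{A smooth affine variety} \label{sec:variety}

\begin{proof}[Proof of Lemma \ref{lem:V}]
Forgetting $z_0$ identifies $V$ with $\C^4\setminus\{f=0\}$, which $f$ fibres over $\C^*$. The
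fibre $F=\{f=1\}$ is the $A_2$ Milnor fibre, homotopy equivalent to $S^3\vee S^3$. The
monodromy $h$ on $H_3(F)$ has eigenvalues $-\omega$ and $-\omega^2$, where
$\omega=e^{2\pi i/3}$ \cite[Theorem 9.1]{Mi}. So $\det(1-h)=(1+\omega)(1+\omega^2)=1$, and the
Wang sequence shows that $V$ has the integral homology of a circle.

The map
\[ F\times\C^*\to \C^4\setminus\{f=0\}, \qquad
(z,\zeta)\mapsto(\zeta^3z_1,\zeta^3z_2,\zeta^3z_3,\zeta^2z_4) \]
is a sixfold covering. Let $U$ be the preimage of $\Vb$, and pull back all Floer data to
$\widehat U$. Floer cylinders between contractible orbits lift, with the same signs. So
sending a contractible orbit to the sum of its lifts is a chain map, compatible with
continuation, that takes the unit to the unit. Thus $SH(\Vb;\K)=0$ would imply $SH(U;\K)=0$.

The completion of a finite type Stein manifold does not depend on the plurisubharmonic
function \cite{EG}, so $\widehat U$ is the product of the completed Milnor fibre with
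$T^*S^1$. A vanishing sphere times the zero section is an exact Lagrangian $S^3\times S^1$ in
it. This manifold is spin, so $SH(U;\K)\neq 0$ by (S1) and Lemma \ref{lem:w2}.
\end{proof}

For the contact argument we enlarge $\Vb$.

\begin{lemma} \label{lem:Vprime}
By attaching framed handles to $\Vb$ one can obtain a simply connected domain $V'$ whose
boundary is the Brieskorn contact manifold $\Sigma(2,4,4,4,6)$.
\end{lemma}

\begin{proof}
Put $b=z_0^2+z_1^4+z_2^4+z_3^4+z_4^6$ and $g_\epsilon=z_0f+\epsilon b$. These polynomials are
weighted homogeneous of degree $1$ for the weights
$(\frac12,\frac14,\frac14,\frac14,\frac16)$. Since $b$ has an isolated singularity, so does
$g_\epsilon$ for all but finitely many $\epsilon\in\C$. For those $\epsilon$, Gray's theorem
shows that the link of $g_\epsilon$ is contactomorphic to the link $\Sigma(2,4,4,4,6)$ of $b$.

Write $\Vb=V\cap B_R$. Choose such an $\epsilon$ so small that $\{g_\epsilon=1\}\cap B_R$ is
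deformation equivalent to $\Vb$ as a framed domain. Let $E=\{q\leq 1\}$ be the image of the
unit ball under a large weighted dilation, where $q$ is a Hermitian form, and set
$V'=\{g_\epsilon=1\}\cap E$. Undoing the dilation identifies $V'$ with the Milnor fibre of
$g_\epsilon$. So $V'$ is simply connected \cite{Mi}, and its boundary is contactomorphic to
the link. It is framed by $dg_\epsilon$.

We may assume that $B_{R+1}\subset\{q<\frac12\}$. For large $K$, a regularized maximum of
$|z|^2$ and $K(q-\frac12)$ is strictly plurisubharmonic. On $V'$ it has $\partial V'$ as its
top level set and $\{g_\epsilon=1\}\cap B_R$ as a sublevel set. A Morse perturbation of it
gives the handles.
\end{proof}

\section{Fillings of the contact boundary} \label{sec:fillings}

The {\it degree} of a nondegenerate Reeb orbit in a contact $(2k-1)$-manifold with $c_1=0$ is
$\mu_{CZ}+k-3$. The contact manifold is {\it asymptotically dynamically convex} (ADC) if there
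are contact forms $\alpha_1\geq\alpha_2\geq\cdots$ and numbers $D_i\to\infty$ such that all
contractible orbits of $\alpha_i$ of period less than $D_i$ are nondegenerate and have
positive degree \cite[Definition 3.6]{L1}. We use the following results about Weinstein
domains of dimension at least $6$.
\begin{enumerate}
\item[(D1)] Suppose that $W$ is framed and that $\partial W$ satisfies the ADC condition for
all orbits, contractible or not, with indices computed in the framing. Then the boundary is
still ADC after attaching framed subcritical handles \cite{Ya},
\cite[Theorems 3.15 and 3.17]{L1}.
\item[(D2)] Flexible domains have ADC boundary, and connected sums of ADC manifolds are ADC
\cite[Corollary 4.1 and Theorem 3.15]{L1}.
\item[(D3)] If two simply connected domains have ADC boundary, then so does their product
\cite[Theorem K]{Z2}.
\item[(D4)] If one Weinstein filling of an ADC manifold has $SH(\,\cdot\,;\Q)=0$, then all of
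them do \cite[Corollary B]{Z2}; see also \cite{Z1}. The hypotheses on $c_1$ and $\pi_1$ in
these references hold automatically for Weinstein fillings.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:fillings}]
We will attach handles to $W_0$ to obtain a domain $W'$ with ADC boundary and $SH(W';\Q)=0$.
This suffices. Indeed, attaching the same handles to $W$ gives another Weinstein filling of
$\partial W'$. Its rational symplectic homology vanishes by (D4), and so $SH(W;\Q)=0$ by (S1).

{\it Step 1}: The cotangent factor. Give $M_0$ a metric whose closed geodesics are
nondegenerate. By Lemma \ref{lem:M}(3), the Conley--Zehnder index of each Reeb orbit of
$\partial D^*M_0$ is the Morse index of its geodesic. So every orbit has degree at least
$m-3>0$. Kill the fundamental group of $D^*M_0$ with framed $2$-handles, and call the result
$A$. Then $\partial A$ is ADC by (D1), and $SH(A;\Q)=0$ by (S2) and Lemma \ref{lem:M}(1).

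{\it Step 2}: The affine factor. Let $(a_0,\dots,a_4)=(2,4,4,4,6)$, and give $\partial V'$ the
contact form whose Reeb flow is $z_j\mapsto e^{2\pi i\tau/a_j}z_j$. Its periods are the
positive integers $T$ divisible by at least two of the $a_j$, so $T\geq 4$. If $T$ is divisible
by exactly $k_T$ of them, then the orbits of period $T$ form a Morse--Bott family of dimension
$2k_T-4$ with Robbin--Salamon index
\[ \sum_j\bigl(\lfloor T/a_j\rfloor+\lceil T/a_j\rceil\bigr)-2T
=2\sum_j\lceil T/a_j\rceil-(5-k_T)-2T; \]
see \cite{KvK}. An arbitrarily small perturbation makes the orbits below any given period
nondegenerate, and changes this index by at most $k_T-2$. Since $\sum_j1/a_j=\frac{17}{12}$,
the resulting degrees $\mu_{CZ}+1$ are at least
\[ 2\Bigl(\sum_j\lceil T/a_j\rceil-T-1\Bigr)\geq 2\Bigl(\frac{5T}{12}-1\Bigr)>0. \]
Rescaling the perturbed forms slightly makes them non-increasing. So $\partial V'$ is ADC.

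{\it Step 3}: The cobordism. The domain $A\times\Vb$ is obtained from $Z_0$ by attaching
framed handles of index at most $2+4\leq n-2$, and it has no cohomology above degree $n-3$.
So the ball over $A\times\Vb$ is also a ball over $Z_0$, and by Lemma \ref{lem:ball} it is
$X_0$. By Lemma \ref{lem:Vprime}, the domain $A\times V'$ is also obtained from $A\times\Vb$
by attaching framed handles. Using Lemma \ref{lem:stack}, form
\[ X'=X_0\cup_{A\times\Vb}(A\times V'). \]
This is obtained from $X_0$ by attaching handles, and from $A\times V'$ by attaching framed
subcritical handles.

The boundary of $A\times V'$ is simply connected, and it is ADC by Steps 1 and 2 and (D3).
Hence $\partial X'$ is ADC by (D1). By (S2) and (S3),
\[ SH(X';\Q)\cong SH(A;\Q)\otimes SH(V';\Q)=0. \]
Put $W'=Q_\flex\,\natural\,X'$, with the $1$-handle attached to $X_0$ away from the new
handles. Then $W'$ is obtained from $W_0$ by attaching handles. Its boundary is ADC by (D2),
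and $SH(W';\Q)=0$ by (S2) and (S4).
\end{proof}

\end{document}
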